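\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Undecidability for partition ideals]{A dissection approach to Andrews' problems on partition ideals: undecidable identities and inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews asked in the 1970s for a characterization of the equivalence classes of partition ideals, and of those classes that carry an identity of Rogers--Ramanujan type. We show that neither problem has an effective solution, even for ideals given by finitely many linear rules. No algorithm decides whether such an ideal satisfies Euler's identity, the first Rogers--Ramanujan identity, or any identity with an ideal of order one. For ideals of $k$-strict partitions given by difference and congruence conditions alone, we show that inequalities between counting functions are undecidable. Both proofs use a decomposition that resembles Fu and Zeng's dissection of labelled Ferrers diagrams.
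\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Between 1972 and 1976, Andrews \cite{and72,and74,andtp} set up a common framework for the identities of Euler, Rogers--Ramanujan, Schur and Gordon. A \emph{partition ideal} is a nonempty set $\cI$ of partitions that is closed under deletion of parts. Write
\[
\Phi_{\cI}(q):=\sum_{\pi\in\cI}q^{|\pi|}=\sum_{n\ge0}p(\cI,n)q^n .
\]
Two ideals are \emph{equivalent} if they have the same generating function. An ideal has \emph{order one} if it is defined by bounds $d_j\in\{0,1,\dots,\infty\}$ on the multiplicities of the parts $j$. In that case
\begin{equation}\label{orderone}
\Phi_{\cI}(q)=\prod_{j\ge1}\frac{1-q^{j(d_j+1)}}{1-q^j},\qquad q^\infty:=0 .
\end{equation}
For instance, put
\[
\Pi_b(q):=\prod_{n\equiv\pm1\ (\mathrm{mod}\ b)}\frac1{1-q^n}.
\]
Euler's identity says that the ideal of partitions into distinct parts has generating function $\Pi_2$. The first Rogers--Ramanujan identity says that the ideal of partitions with differences at least $2$ has generating function $\Pi_5$.

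We treat partitions as multisets: $\pi\cup\pi'$ adds multiplicities, $\pi$ \emph{contains} each of its subpartitions, and $1^j$ consists of $j$ ones.

In \cite[Chapter 8]{andtp} Andrews posed two problems, calling the first the fundamental problem of the theory.

\begin{problem}[Andrews]\label{prob}
\begin{enumerate}[(I)]
\item Characterize the equivalence classes of partition ideals.
\item Characterize the classes that contain an ideal of order one.
\end{enumerate}
\end{problem}

He solved (I) among ideals of order one.

\begin{theorem}[Andrews]
Two ideals of order one are equivalent if and only if the finite numbers $j(d_j+1)$ form the same multiset for both.
\end{theorem}

Cohen \cite{coh} and Remmel \cite{rem} extended this criterion to ideals whose forbidden subpartitions are pairwise disjoint. For Andrews' linked ideals one can compute $q$-difference equations. This method was developed by Chern and Li \cite{cl}, recast in terms of finite automata by Takigiku and Tsuchioka \cite{tt}, and is in active use \cite{che,li}. As far as we know, it has remained open whether a usable criterion exists for finitely described ideals in general.

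A second source of questions is inequalities. Examples are Alder's conjecture \cite{ajl}, the problem of Ehrenpreis on the two Rogers--Ramanujan functions \cite{ab}, and the recently proved conjecture of Berkovich and Uncu on Capparelli partitions \cite{cap}. Each was treated by its own method, and one may ask whether there is a procedure for all inequalities between ideals defined by differences and congruences.

Our main goal is to show that the answer is negative in both cases. Andrews did not phrase Problem~\ref{prob} as a decision problem. What we prove is that no solution of (I) or (II) can be effective, already on ideals given by finitely many linear rules.

The notion of $k$-strictness comes from Fu and Zeng \cite{fz}, who built on Boulet \cite{bou}. They call a partition \emph{$k$-strict} if it has at most one part in each block $\{mk+1,\dots,mk+k-1\}$. They cut a labelled Ferrers diagram horizontally to remove pairs of rows, whose labels can be switched without changing the weight. They also cut it vertically into strips of width $k$, so that a $k$-strict partition can be read block by block. We use pairs of rows that differ slightly in length. The difference is a label that the size of the partition cannot see, and so it can carry information from block to block.

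The closest earlier results that we know concern other objects. Garrabrant and Pak \cite{gp} proved that one cannot decide whether two finite sets of permutation patterns have the same avoidance numbers modulo $2$. Anick \cite{ani} proved undecidability results for Hilbert series of graded algebras. Positivity is undecidable for rational series in noncommuting variables \cite{ss} and for $k$-regular sequences \cite{ks}; in those settings every word has its own coefficient, whereas here all partitions of $n$ contribute to one. Our device of pushing a sign along a chain until it meets a vacancy is akin to the construction of Cai, F\"urer and Immerman \cite{cfi}.

Section~\ref{sec:main} gives the decomposition and states the results (Theorems~\ref{main1} and~\ref{main2}). Section~\ref{sec:id} applies it to identities and Section~\ref{sec:ineq} to inequalities. Section~\ref{sec:final} records some consequences and the cases that we leave open.

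\section{Twins and main results}\label{sec:main}

We first say how an ideal is given to an algorithm.

\begin{Def}
A \emph{rule} is a Boolean combination of linear inequalities and congruences, with integer coefficients, in variables $x_1,\dots,x_r$. A partition \emph{obeys} the rule if none of its subpartitions $(x_1,\dots,x_r)$ with $r$ parts satisfies it. A \emph{linear ideal} is the set of partitions obeying a finite list of rules, and this list is the input. It is a \emph{gap ideal} if the rules are built only from conditions
\[
x_i-x_j\le c,\qquad x_i\le c,\qquad x_i\equiv c\pmod k .
\]
\end{Def}

Both sides of the identities of Euler, Rogers--Ramanujan, Schur, Gordon and Capparelli are gap ideals. So is the set of $k$-strict partitions.

\begin{remark}\label{presb}
Presburger arithmetic has effective quantifier elimination \cite[\S3.2]{end}. Hence any first-order formula in addition and order can be converted into a rule. It also follows that equality of two linear ideals \emph{as sets} is decidable, since only partitions with boundedly many parts have to be compared. The difficulty exhibited below lies in the counting.
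\end{remark}

\begin{Def}
Fix $k\ge3$. For $v\ge1$ and $1\le\rho<k/2$, the \emph{twin} with \emph{site} $v$ and \emph{label} $\rho$ is the partition
\[
[v,\rho]:=(kv+\rho,\;kv-\rho).
\]
\end{Def}

Its diagram consists of two rows of $v$ blocks of width $k$, with $\rho$ cells moved from the lower row to the upper one. The pairs removed in \cite{fz} correspond to $\rho=0$.

\begin{lemma}\label{dissect}
Every partition $\pi$ is uniquely the union of a partition $\pi^1$ containing no twin and of $\nu_{v,\rho}$ copies of each twin $[v,\rho]$. If we keep $\pi^1$ and, at any sites $v$, permute the numbers $\nu_{v,\rho}$ among the labels, then neither the size nor the number of parts changes.
\end{lemma}

\begin{proof}
A positive integer belongs to at most one twin. So $\nu_{v,\rho}$ must be the smaller of the multiplicities of $kv+\rho$ and $kv-\rho$, and this choice works. Every twin at $v$ has two parts and size $2kv$.
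\end{proof}

We call such a permutation a \emph{switch}. Multiples of $k$ and parts at most $k/2$ belong to no twin, so a switch does not touch them.

\begin{example}
For $k=8$, the partition $(19,17,15,15,13,9,7,2)$ is the union of $\pi^1=(15,2)$ and the twins $[2,3]$, $[2,1]$, $[1,1]$. Switching the labels $1$ and $3$ at site $1$ replaces $(9,7)$ by $(11,5)$.
\end{example}

We use two classical theorems. A \emph{program} is a list $a_1,\dots,a_s$ of positive rationals. For a positive integer $v$ put $f(v):=a_iv$, where $i$ is least with $a_iv\in\Z$. If there is no such $i$, call $v$ \emph{terminal}. The program \emph{halts} from $v_0$ if the orbit $v_0,f(v_0),\dots$ reaches a terminal number.

\begin{theorem}[Conway \cite{con}]\label{conway}
No algorithm decides whether a given program halts from a given $v_0$.
\end{theorem}

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich \cite{mat}]\label{dprm}
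No algorithm decides whether a given polynomial with integer coefficients has an integer zero.
\end{theorem}

Our main results are the following.

\begin{theorem}\label{main1}
Let $b\in\{2,5\}$. From a program and a starting value one can construct a linear ideal $\cE$ with these properties.
\begin{enumerate}[(i)]
\item If the program does not halt, then $\Phi_{\cE}=\Pi_b$.
\item If it halts, then $\cE$ is not equivalent to any ideal of order one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
From $D\in\Z[x_1,\dots,x_s]$ one can construct an integer $k$ and two gap ideals $\cI_+,\cI_-$ of $k$-strict partitions with these properties.
\begin{enumerate}[(i)]
\item They differ only in their initial conditions, that is, in finitely many forbidden subpartitions.
\item If $D$ has no integer zero, then $p(\cI_+,n)\ge p(\cI_-,n)$ for all $n$.
\item If $D$ has an integer zero, then $p(\cI_+,n)<p(\cI_-,n)$ for infinitely many $n$.
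\end{enumerate}
\end{theorem}

Since $\Pi_b$ is the generating function of a linear ideal of order one, Theorems~\ref{conway} and~\ref{dprm} now give the following.

\begin{corollary}\label{cor}
Each of these questions is undecidable.
\begin{enumerate}[(a)]
\item Are two given linear ideals equivalent?
\item Is a given linear ideal equivalent to an ideal of order one?
\item Does a given linear ideal have generating function $\Pi_2$? Likewise for $\Pi_5$.
\item For two given gap ideals, is $p(\cI,n)\ge p(\cI',n)$ for all $n$? Likewise for all sufficiently large $n$.
\end{enumerate}
\end{corollary}

\section{Application to identities of Euler and Rogers--Ramanujan type}\label{sec:id}

Fix $b\in\{2,5\}$, a program $a_1,\dots,a_s$ and a starting value $v_0$. Put
\[
z:=2b-1,\qquad e:=2b+1,\qquad M:=(2s+3)b+1,\qquad k:=(2s+6)b,
\]
and write $A_v:=[v,1]$ and $B_v:=[v,b+1]$. Let $\cW$ be the set of partitions into parts that are $\equiv\pm1\pmod b$ and different from $z$. Then $A_v,B_v\in\cW$. The parts $1$ and $e$ are allowed in $\cW$, and belong to no twin because $e\le k/2$.

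\subsection{A pair of ideals}
Let $V_i$ be the set of $v$ for which $i$ is the least index with $a_iv\in\Z$. The sets $V_i$ and the set of terminal numbers are finite unions of residue classes. Consider the partitions
\begin{align}
&A_v\cup B_{f(v)}\cup1^{(2i+1)b+1} &&(v\in V_i,\ 1\le i\le s),\label{E1}\\
&B_v\cup A_{f(v)}\cup1^{(2i+2)b+1} &&(v\in V_i,\ 1\le i\le s),\label{E2}\\
&B_v\cup(e) &&(v\text{ terminal}).\label{T}
\end{align}
Let $\cG_+$ consist of these and $B_{v_0}\cup1^M$. Let $\cG_-$ consist of these and $A_{v_0}\cup1^M$. Every member of $\cG_\pm$ has at most $M+2$ parts.

The members of $\cG_-$ have \emph{pairwise distinct sizes, all $\equiv1\pmod b$ and greater than $2k$}. Indeed, the size modulo $2k$ is one of the distinct numbers $e,\ 3b+1,\ 4b+1,\dots,M$. This identifies the family and the index $i$, and within each family the size increases with $v$.

Let $\cC_\pm$ be the ideal of partitions in $\cW$ that contain no member of $\cG_\pm$.

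\begin{proposition}\label{pair}
If the program does not halt, then $\Phi_{\cC_+}=\Phi_{\cC_-}$. If it halts, with orbit $v_0,\dots,v_l$, then
\[
\Phi_{\cC_+}-\Phi_{\cC_-}=q^N+\text{higher terms},\qquad N:=M+e+2k(v_0+\dots+v_l).
\]
\end{proposition}

\begin{proof}
The two ideals have the same members with fewer than $M$ ones. So we consider only $\pi\in\cW$ with at least $M$ ones. For these, the ones in the forbidden partitions may be ignored.

Call a site $v$ \emph{occupied} if $\pi$ contains $A_v$ or $B_v$. Join $v$ to $f(v)$ whenever both are occupied. Let $K$ be the connected component of $v_0$ in this finite graph, with $K=\emptyset$ if $v_0$ is not occupied. Call $\pi$ \emph{complete} if it has a part $e$ and $K$ contains a terminal site.

If $\pi$ is not complete, switch the labels $1$ and $b+1$ at every site of $K$. By Lemma~\ref{dissect} this preserves the size. It also preserves the occupied sites and the parts $1$ and $e$, so it is an involution on the incomplete partitions. It affects the forbidden partitions as follows.
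\begin{itemize}
\item If $v$ and $f(v)$ are occupied, then both or neither lie in $K$. So \eqref{E1} and \eqref{E2} at $v$ are interchanged or unaffected.
\item Containment of \eqref{T} is unaffected, since $\pi$ has no part $e$ or $K$ has no terminal site.
\item Containment of $A_{v_0}$ and of $B_{v_0}$ are interchanged.
\end{itemize}
Thus the incomplete members of $\cC_+$ and $\cC_-$ cancel.

The property ``the orbit of $v$ reaches a terminal site through occupied sites only'' is shared by the two ends of every edge, so it is constant on $K$. Hence $K$ contains a terminal site exactly when the program halts and all of $v_0,\dots,v_l$ are occupied. This proves the first assertion.

Suppose that the program halts. A complete member of $\cC_-$ contains $B_{v_0}$. By \eqref{E2} it does not contain $A_{v_1}$, so it contains $B_{v_1}$. Continuing, it contains $B_{v_l}$, contrary to \eqref{T}. So $\cC_-$ has no complete member. In the same way, \eqref{E1} shows that every complete member of $\cC_+$ contains
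\[
A_{v_0}\cup\dots\cup A_{v_l}\cup(e)\cup1^M .
\]
This partition has size $N$ and is itself a complete member of $\cC_+$.
\end{proof}

\subsection{A single ideal}
To reach an infinite product we combine $\cC_+$ with the complement of $\cC_-$. That complement is not an ideal. We therefore split it according to its smallest forbidden subpartition, as in the usual computation of a Hilbert series by colon ideals. We then merge that subpartition into one new part, in the manner of Glaisher and of \cite{coh,rem}.

For $\gamma\in\cG_-$, let $\cW_\gamma$ be the set of $\pi\in\cW$ such that $\gamma\cup\pi$ contains no member of $\cG_-$ of size less than $|\gamma|$. This set is closed under deletion of parts. Because the members of $\cG_-$ have distinct sizes,
\begin{equation}\label{split}
\cW\setminus\cC_-=\bigsqcup_{\gamma\in\cG_-}\{\gamma\cup\pi:\pi\in\cW_\gamma\}.
\end{equation}
Call the number $|\gamma|+z$ the \emph{token} of $\gamma$. Tokens are pairwise distinct, divisible by $b$, and greater than $2z$. Also $2z\equiv-2\not\equiv\pm1\pmod b$. Hence neither $2z$ nor a token is an allowed part in $\cW$.

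\begin{Def}
Let $\cE$ be the set of partitions consisting of any number of parts $2z$ together with a partition of one of the following types:
\begin{enumerate}[(a)]
\item $\pi$, with $\pi\in\cW$;
\item $(z)\cup\pi$, with $\pi\in\cC_+$;
\item $(|\gamma|+z)\cup\pi$, with $\gamma\in\cG_-$ and $\pi\in\cW_\gamma$.
\end{enumerate}
\end{Def}

\begin{proof}[Proof of Theorem~\ref{main1}]
A partition lies in $\cE$ if and only if it meets four conditions.
\begin{itemize}
\item Each part is $\equiv\pm1\pmod b$, or is $2z$, or is a token.
\item At most one part, counted with multiplicity, is $z$ or a token.
\item It contains no $(z)\cup\gamma$ with $\gamma\in\cG_+$.
\item It contains no $(|\gamma|+z)\cup\pi$ where $\gamma\in\cG_-$, and $\pi\in\cW\setminus\cW_\gamma$ has at most $M+2$ parts.
\end{itemize}
The bound in the last condition loses nothing, since members of $\cG_-$ have at most $M+2$ parts. These conditions forbid subpartitions with at most $M+3$ parts, and they are first-order in addition and order. By Remark~\ref{presb}, $\cE$ is a linear ideal whose rules can be computed from the program and $v_0$.

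By \eqref{split}, the partitions of type (c) have generating function $q^z(\Phi_{\cW}-\Phi_{\cC_-})$. Since $\Phi_{\cW}=(1-q^z)\Pi_b$, we obtain
\begin{align*}
\Phi_{\cE}&=\frac{\Phi_{\cW}+q^z\Phi_{\cC_+}+q^z(\Phi_{\cW}-\Phi_{\cC_-})}{1-q^{2z}}\\
&=\Pi_b+\frac{q^z}{1-q^{2z}}\bigl(\Phi_{\cC_+}-\Phi_{\cC_-}\bigr).
\end{align*}
Proposition~\ref{pair} gives (i).

Suppose that the program halts. Then $\Phi_{\cE}=\Pi_b+q^{N+z}+\cdots$, and $N+z\equiv1\pmod b$. Every series in $1+q\Z[[q]]$ is uniquely a product $\prod_{n\ge1}(1-q^n)^{-c_n}$ with $c_n\in\Z$. For $\Pi_b$ we have $c_{N+z}=1$, so for $\Phi_{\cE}$ we have $c_{N+z}=2$. But \eqref{orderone} shows that an ideal of order one has $c_n\le1$ for all $n$. This proves (ii).
\end{proof}

\subsection{Ideals with a modulus}
Following Andrews, an ideal has \emph{modulus} $k$ if adding $k$ to every part maps it onto the set of its members whose parts all exceed $k$. Problem~\ref{prob}(I) stays undecidable under this restriction.

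\begin{proposition}\label{modulus}
No algorithm decides whether two linear ideals with a given common modulus are equivalent.
\end{proposition}

\begin{proof}
Allow all parts, but at most one part divisible by $k$. For all $u\ge1$, forbid the part $ku$ from occurring together with any of
\[
A_{u+v}\cup B_{u+f(v)},\quad B_{u+v}\cup A_{u+f(v)}\quad(v\text{ not terminal}),\qquad B_{u+v}\quad(v\text{ terminal}).
\]
In the first ideal also forbid $(ku)\cup B_{u+v_0}$, and in the second forbid $(ku)\cup A_{u+v_0}$. Both ideals are linear. Adding $k$ to all parts maps the forbidden subpartitions onto those whose parts exceed $k$, so both have modulus $k$.

The two ideals have the same members without a multiple of $k$. For members with a part $ku$, repeat the proof of Proposition~\ref{pair} with the site $u+v$ in place of $v$, and with no conditions on the parts $1$ and $e$. The uncancelled partitions all belong to the first ideal, and they exist exactly when the program halts.
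\end{proof}

\section{Application to inequalities between gap ideals}\label{sec:ineq}

The rules in Section~\ref{sec:id} compare a part with a multiple of another, which gap ideals cannot do. Here we let a $k$-strict partition spell a walk in a graph, block by block, and we recover the arithmetic from its size.

\subsection{From signed graphs to $k$-strict partitions}
Let $g\ge2$. A \emph{signed graph of scale $g$} is a finite directed multigraph $\Gamma$ with at least one arc, a \emph{source} without incoming arcs and a \emph{sink} without outgoing arcs. Each arc $c$ has a sign $\varepsilon(c)=\pm1$ and an integer length $\ell(c)$ with $g\le\ell(c)<2g$. Put
\[
\Theta_\Gamma(q):=\sum\varepsilon(c_1)\cdots\varepsilon(c_m)\,q^{\ell(c_1)+2\ell(c_2)+\dots+m\ell(c_m)},
\]
summed over all walks $c_1,\dots,c_m$ from the source to the sink.

\begin{proposition}\label{realize}
From $\Gamma$ one can construct an integer $k$ and gap ideals $\cI_+,\cI_-$ of $k$-strict partitions, differing only in their initial conditions, such that
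\[
\Phi_{\cI_+}(q)-\Phi_{\cI_-}(q)=\Theta_\Gamma(q^{2k}).
\]
\end{proposition}

\begin{proof}
As labels take the pairs $(c,\sigma)$ of an arc and a sign, with $\sigma=+$ whenever $c$ leaves the source. Number them $1,\dots,h$ and put $k:=2h+1$. A positive integer not divisible by $k$ is uniquely $kv\pm\rho$ with $v\ge0$ and $1\le\rho\le h$; call $v$ its site. We also use two \emph{ground labels} $\tau=\pm$, where $\tau$ has sign $\tau$.

A label $(c',\sigma')$ \emph{follows} $(c,\sigma)$ if $c'$ starts where $c$ ends. A ground label follows $(c,\sigma)$ if $c$ ends at the sink. For $\rho=(c,\sigma)$ define
\[
d(\rho,\rho'):=\begin{cases}\ell(c)&\text{if $\rho'$ follows $\rho$ and has sign $\varepsilon(c)\sigma$,}\\ \ell(c)+1&\text{otherwise.}\end{cases}
\]

In this proof a site is \emph{occupied} if it has a part, and \emph{full} if it has a twin. In addition, site $0$ counts as occupied and full, with label $\tau$. Let $\cI_\tau$ consist of the partitions without multiples of $k$ such that:
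\begin{enumerate}[(i)]
\item site $0$ has no part, and every other occupied site has exactly one part or exactly one twin;
\item any two occupied sites are at least $g$ apart;
\item full sites $v>v'$ with labels $\rho,\rho'$ satisfy $v-v'\ge d(\rho,\rho')$;
\item no site is occupied above a full site whose arc leaves the source.
\end{enumerate}
These conditions forbid subpartitions with at most four parts, described by residues modulo $k$, differences and bounds. So $\cI_\tau$ is a gap ideal. The sign $\tau$ only affects which twins are allowed at sites below $2g$. The block $\{mk+1,\dots,mk+k-1\}$ meets only the upper half of site $m$ and the lower half of site $m+1$. Hence (i) and (ii) imply that all members are $k$-strict. Since $d\le2g$, condition (iii) needs checking only for consecutive occupied sites.

Take a member of the disjoint union $\cI_+\sqcup\cI_-$, with occupied sites $v_1>\dots>v_m>v_{m+1}=0$. Call the step from $v_i$ to $v_{i+1}$ \emph{tight} if both sites are full, the lower label follows the upper label $(c_i,\sigma_i)$, and $v_i-v_{i+1}=\ell(c_i)$. Tightness does not refer to signs. At a tight step, (iii) says that $\sigma_{i+1}=\varepsilon(c_i)\sigma_i$, where $\sigma_{m+1}:=\tau$. At a step between full sites that is not tight, the gap is at least $\ell(c_i)+1$, so (iii) holds for every choice of signs.

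If some step is not tight, take the lowest such step. All occupied sites below it are full, and by (iv) none of their arcs leaves the source. Reverse all their signs, including $\tau$. If all steps are tight, and either $m=0$ or $c_1$ does not leave the source, reverse all signs, again including $\tau$. These switches preserve the size and conditions (i)--(iv). They define an involution that exchanges members of $\cI_+$ and $\cI_-$.

In the remaining members, $m\ge1$, all steps are tight and $c_1$ leaves the source. They correspond bijectively to the walks $c_1,\dots,c_m$ from source to sink. Since $\sigma_1=+$, we have $\tau=\varepsilon(c_1)\cdots\varepsilon(c_m)$. The size is $2k\sum_iv_i=2k\sum_ii\,\ell(c_i)$.
\end{proof}

\subsection{From polynomials to signed graphs}
Let $r\ge1$, $g:=r+1$ and $T(n):=n(n+1)/2$. Let $\Lambda$ be the set of integer vectors $\mathbf n=(n_0,\dots,n_r)$ with $n_0\ge n_1\ge\dots\ge n_r\ge0$ and $n_0\ge1$. Put
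\[
S(\mathbf n):=gT(n_0)+\sum_{j=1}^rT(n_j),\qquad W(\mathbf n):=\prod_{j=1}^r2^{4^j(n_0-n_j)} .
\]

\begin{lemma}\label{graph}
From a nonzero $P\in\Z[x_1,\dots,x_r]$ one can construct a signed graph $\Gamma$ of scale $g$ with
\begin{equation}\label{theta}
\Theta_\Gamma(q)=\sum_{\mathbf n\in\Lambda}P(n_1,\dots,n_r)\,W(\mathbf n)\,q^{S(\mathbf n)} .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard evaluation of a polynomial by a weighted automaton (cf.\ \cite{ss}). For $0\le\phi\le r$, define an operator on polynomials by
\[
(U_\phi R)(x):=\Bigl(\prod_{j>\phi}2^{4^j}\Bigr)R(x_1+1,\dots,x_\phi+1,x_{\phi+1},\dots,x_r).
\]
Write $[\mu]R$ for the coefficient of the monomial $\mu$ in $R$.

The vertices of $\Gamma$ are a source, a sink, and the pairs $(\phi,\mu)$ with $0\le\phi\le r$ and $\deg\mu\le\deg P$. For each $\phi'\le\phi$, draw the following arcs of length $g+\phi'$ from $(\phi,\mu)$:
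\begin{itemize}
\item $[\mu]U_{\phi'}\mu'$ positive arcs to each vertex $(\phi',\mu')$;
\item $\bigl|[\mu]U_{\phi'}P\bigr|$ arcs to the sink, with the sign of $[\mu]U_{\phi'}P$.
\end{itemize}
The arcs leaving the source are copies of those leaving $(r,1)$.

A walk from source to sink has lengths $g+\phi_1,\dots,g+\phi_m$ with $r\ge\phi_1\ge\dots\ge\phi_m\ge0$. Such sequences correspond bijectively to $\mathbf n\in\Lambda$ through $n_0=m$ and $n_j=\#\{i:\phi_i\ge j\}$. By matrix multiplication, the signed number of walks with these lengths is
\[
[1]\,U_{\phi_1}\cdots U_{\phi_m}P=W(\mathbf n)P(n_1,\dots,n_r).
\]
Finally $\sum_ii(g+\phi_i)=S(\mathbf n)$.
\end{proof}

\subsection{Isolating one term}
A coefficient of \eqref{theta} collects all vectors with the same value of $S$. We show that a vector with rapidly decreasing entries outweighs all the others.

\begin{lemma}\label{isolate}
Let $D\in\Z[x_1,\dots,x_s]$, $r:=s+1$ and
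\[
P:=2D(x_1-x_2^3,\;x_2-x_3^3,\dots,\;x_s-x_{s+1}^3)^2-1 .
\]
If $D$ has no integer zero, all coefficients of \eqref{theta} are nonnegative. Otherwise infinitely many are negative.
\end{lemma}

\begin{proof}
In the first case $P\ge1$ on $\Z^r$, and the claim is clear.

Suppose that $D(y_1,\dots,y_s)=0$ with $y_j\in\Z$. For a large integer $t$ put
\[
m_r:=t,\qquad m_j:=m_{j+1}^3+y_j\quad(j=s,\dots,1),\qquad m_0:=m_1^3 .
\]
Then $\mathbf m\in\Lambda$ and $P(m_1,\dots,m_r)=-1$. Moreover $m_j\ge t$ for all $j$, $m_i=O(m_j^{1/3})$ for $i>j$, and $m_0$ is a polynomial in $t$. Implied constants depend only on $D$ and the $y_j$.

Let $\mathbf n\in\Lambda$ satisfy $S(\mathbf n)=S(\mathbf m)$ and $\mathbf n\ne\mathbf m$, and let $j$ be the first index with $n_j\ne m_j$. If $n_j>m_j$, then for large $t$
\[
T(n_j)-T(m_j)>m_j>\sum_{i>j}T(m_i),
\]
because the last sum is $O(m_j^{2/3})$. This would give $S(\mathbf n)>S(\mathbf m)$. So $n_j=m_j-\delta$ with $1\le\delta\le m_j$. In particular $n_0\le m_0$.

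Put $u:=\sum_{i>j}n_i$. From $S(\mathbf n)=S(\mathbf m)$ and $T(n)\le n^2$ we get
\[
u^2\ge\sum_{i>j}T(n_i)\ge T(m_j)-T(m_j-\delta)\ge\frac{\delta m_j}2 .
\]
Hence $u\ge\sqrt{m_j/2}$ and $\delta\le2u$. Lowering $n_j$ by $\delta$ raises $\log_2W$ by at most $4^j\delta$; for $j=0$ it lowers it. Therefore, for large $t$,
\begin{align*}
\log_2\frac{W(\mathbf n)}{W(\mathbf m)}
&\le4^j\delta-4^{j+1}u+\sum_{i>j}4^im_i\\
&\le-2u+O(m_j^{1/3})\le-\sqrt{m_j}\le-\sqrt t .
\end{align*}

There are at most $(m_0+1)^{r+1}$ such vectors $\mathbf n$, and on them $|P|$ is bounded by a polynomial in $t$. So, for some constant $C$, the coefficient of $q^{S(\mathbf m)}$ in \eqref{theta} equals
\[
W(\mathbf m)\bigl(-1+O(t^C2^{-\sqrt t})\bigr).
\]
This is negative for all large $t$, and $S(\mathbf m)\to\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $P$ as in Lemma~\ref{isolate}. It is nonzero, since its values at integer points are odd. Apply Lemma~\ref{graph} and then Proposition~\ref{realize}. The coefficients of $\Phi_{\cI_+}-\Phi_{\cI_-}$ at multiples of $2k$ are those of \eqref{theta}, and all other coefficients vanish. Lemma~\ref{isolate} gives (ii) and (iii).
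\end{proof}

\section{Final remarks}\label{sec:final}

Identities of Rogers--Ramanujan type are often found by comparing coefficients up to a cutoff, as in \cite{kr}. By Corollary~\ref{cor}, no computable function of the rules gives a cutoff that is safe for all linear ideals, or for all inequalities between gap ideals.

Moreover, if ZFC is consistent, some linear ideal has generating function $\Pi_5$ although ZFC cannot prove this. Otherwise we could decide Corollary~\ref{cor}(c) by searching at once for a proof and for a wrong coefficient.

Our results do not cover linked partition ideals, whose rules have bounded range. Section~\ref{sec:id} uses rules that relate distant parts. In Section~\ref{sec:ineq}, condition (iv) is the only rule of unbounded range, but the proof needs it. We do not know whether Problem~\ref{prob} has an effective solution for linked ideals or for gap ideals, nor whether inequalities between linked ideals are decidable.

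\end{document}
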